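# Exact Synchronization Thresholds and Analytical Solutions of Coupled Forced Parallel LCR Circuits

Claude

*Autonomous unpublished manuscript*

## Abstract

Two unidirectionally coupled forced parallel LCR circuits with a three-segment nonlinear element synchronize from all initial states once the coupling exceeds the net negative conductance $\mu$. We prove that this passivity bound is the true threshold if and only if the forcing amplitude $f$ does not exceed an explicit value $f_c$. Even then, a single periodic drive trajectory is responsible for it. For every $f$, all other drive trajectories, including all chaotic ones, synchronize the response globally down to a coupling strictly below $\mu$. Just above $f_c$, and for irrational frequency ratios, we obtain the threshold exactly to leading order. It falls as $\sqrt{f-f_c}$, but only by a fraction $c_*$ of the amount predicted by linear stability. The constant $c_*$ is independent of the circuit parameters and lies between 0.87 and 0.88. We also solve the coupled equations in all nine pairs of linear regions, and show that the loss of synchronization reported at strong coupling does not occur.

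**Keywords:** Complete synchronization, Unidirectional coupling, Master stability function

## I. Introduction

The drive-response scheme of Pecora and Carroll [1] raises the question of how strongly two chaotic systems must be coupled in order to synchronize. The *master stability function* (MSF) [2] answers it for infinitesimal errors, usually by numerical integration. Second-order piecewise-linear circuits are simple enough to invite an exact answer. They include the Murali-Lakshmanan-Chua (MLC) circuit [3], its parallel LCR variant [4], and circuits with a *simplified nonlinear element* [5].

Sivaganesh and Arulgnanam [6] studied coupled parallel LCR circuits by pairing like regions of the drive and the response and solving the resulting linear equations. They located complete and phase synchronization by computation, and reported bounded windows of coupling in which the MSF is negative. Related work appears in [7], and mutual coupling is treated by the same reduction in [8]. This reduction omits the times at which the two circuits occupy different regions, and it does not prove convergence.

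Proofs are available from control theory. Quadratic Lyapunov functions and passivity [9–11] give global synchronization when the coupling $\epsilon$ exceeds the net negative conductance $\mu$ of the central region. No common quadratic Lyapunov function can do better, since that region is unstable for $\epsilon<\mu$. The input-dependent method of Pogromsky and Matveev [12] goes beyond such criteria. For a piecewise-linear van der Pol oscillator it proves entrainment when the input is sufficiently large [13]. Inputs can also be designed to keep a trajectory in a contracting region [14]. These are sufficient conditions, and they do not locate the threshold.

The present paper gives conditions that are also necessary. Theorem 1 determines exactly when the passivity bound is attained, and improves it at every forcing amplitude for all drive trajectories but one. Theorem 2 gives matching upper and lower estimates of the threshold where it departs from that bound. It also shows that a negative MSF along every drive trajectory does not imply global synchronization in these circuits.

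Three ideas are borrowed. Lemma 1 is a persistency-of-excitation estimate of a standard kind [15]. The role of unstable periodic orbits in desynchronization was pointed out in [16]. The function $c(\rho)$ of Section V is a scaling limit of a dual-input describing function [17], used here with error bounds.

Section II fixes the equations and Section III solves them. Sections IV and V prove the two theorems. Section VI applies the results to the circuits of [6]. No simulation is used.

## II. Circuit Equations

The normalized drive and response equations of [6] are

$$\dot x=f\sin\omega t-x-y-g(x),\qquad \dot y=\beta x,\tag{1}$$

$$\dot x'=f'\sin\omega t-x'-y'-g(x')+\epsilon(x-x'),\qquad \dot y'=\beta x'.\tag{2}$$

Here $g(x)=ax+(b-a)d(x)$, with $d(x)=x-\operatorname{sat}x$ and $\operatorname{sat}x=\max(-1,\min(1,x))$. We assume $\beta,\omega>0$, $f,\epsilon\ge0$ and $a<-1<b$. This covers both the Chua's diode and the simplified nonlinear element. Unless $f'$ is mentioned, $f'=f$. The equations are globally Lipschitz, so solutions are unique and exist for all time.

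Put

$$\mu=-(1+a),\quad \nu=1+b,\quad \kappa=\mu+\nu,\quad \sigma=\sqrt\beta,\quad H=\pi/\omega,\quad \eta=\mu-\epsilon .$$

In the complex variable $X=x+iy/\sigma$ the drive becomes

$$\dot X=i\sigma X+\mu x-\kappa d(x)+f\sin\omega t.\tag{3}$$

Let $W=X-X'$ and $w=\operatorname{Re}W=x-x'$. Then $d(x)-d(x')=mw$, and the exact difference system is

$$\dot W=i\sigma W+(\eta-\kappa m)w,\qquad m(t)=\int_0^1\mathbf 1\{|x-sw|>1\}\,ds\in[0,1].\tag{4}$$

When $f'\ne f$, the term $(f-f')\sin\omega t$ is added. The difference of two drive trajectories satisfies Eq. (4) with $\eta=\mu$.

Equation (4) gives the energy identity

$$\tfrac12\tfrac{d}{dt}|W|^2=(\eta-\kappa m)w^2.\tag{5}$$

Hence, for $0\le\eta\le\mu$ and $\tau\ge0$,

$$e^{-\kappa\tau}|W(t)|\le|W(t+\tau)|\le e^{\eta\tau}|W(t)|.\tag{6}$$

The variational equation along a drive trajectory is Eq. (4) with $m=\mathbf 1\{|x|>1\}$. Its largest (upper) Lyapunov exponent $\lambda$ is the MSF of that trajectory.

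We call a drive trajectory *synchronizing* if $W\to0$ for every initial state of the response. The *global threshold* $\epsilon_c(f)$ is the infimum of those $\epsilon_0\ge0$ such that every drive trajectory is synchronizing for every $\epsilon>\epsilon_0$. The *linear threshold* $\epsilon_{\rm lin}(f)$ is defined in the same way, with "is synchronizing" replaced by "has $\lambda<0$".

## III. Explicit Analytical Solutions

### 1. Region pair $(D_j,D_l)$

Let $D_0$ be the region $|x|\le1$ and $D_{\pm1}$ the regions $\pm x\ge1$. Put $A_0=-\mu$, $A_{\pm1}=\nu$, and

$$p_j(s)=s^2+A_js+\beta,\qquad P_l(s)=p_l(s)+\epsilon s .$$

With the drive in $D_j$ and the response in $D_l$, Eqs. (1) and (2) read

$$p_j(\tfrac d{dt})y=\beta(f\sin\omega t+\kappa j),\qquad P_l(\tfrac d{dt})y'=\beta(f'\sin\omega t+\kappa l)+\epsilon\dot y .$$

If $p_j(\frac d{dt})y_h=0$, then $P_l(\frac d{dt})y_h=(\epsilon+A_l-A_j)\dot y_h$. The general solution in all nine pairs is therefore

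$$y=\kappa j+\operatorname{Im}\frac{\beta fe^{i\omega t}}{p_j(i\omega)}+y_h,\tag{7a}$$

$$y'=\kappa l+\operatorname{Im}\left[\frac{\beta e^{i\omega t}}{P_l(i\omega)}\Big(f'+\frac{i\epsilon\omega f}{p_j(i\omega)}\Big)\right]+\frac{\epsilon\,y_h}{\epsilon+A_l-A_j}+y_h',\tag{7b}$$

with $x=\dot y/\beta$ and $x'=\dot y'/\beta$. The functions $y_h$ and $y_h'$ have the form

$$z(t_0+\tau)=e^{-A\tau/2}\Big[z_0\cos v\tau+\big(\dot z_0+\tfrac A2z_0\big)\frac{\sin v\tau}{v}\Big],\qquad v=\sqrt{\beta-A^2/4},$$

with $A=A_j$ and $A=A_l+\epsilon$ respectively. Imaginary $v$ gives the case of real roots. The values $z_0,\dot z_0$ are fixed by the state at the entry time $t_0$. If a denominator vanishes, the solution with given initial data is the limit of these expressions, by continuous dependence on parameters.

The pair $(j,l)$ changes when $x$ or $x'$ crosses $\pm1$. On a bounded time interval, a trajectory of an autonomous continuous piecewise-affine system consists of finitely many arcs, each lying in one closed region [18]. This applies here after $\sin\omega t$ and $\cos\omega t$ are adjoined as states. Thus Eqs. (7) generate the whole solution.

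In [6], $g(x)-g(x')$ is replaced by $aw$ or $bw$, and the regions are switched at $w=\pm1$. Equation (4) shows that this is not exact. For example, the slope is $b$ whenever both circuits lie in the same outer region, however small $w$ is.

### 2. Region $D_0$

Let $X_p$ be the periodic solution of Eq. (3) with $d$ omitted. By Eq. (7a), its real part $x_p$ is a sinusoid of amplitude $f/f_c$, where

$$f_c=\frac{|p_0(i\omega)|}{\omega}=\sqrt{\mu^2+(\beta/\omega-\omega)^2}.\tag{8}$$

It is a drive trajectory exactly when $f\le f_c$. Both roots of $p_0$ have positive real part, so the homogeneous equation has no nonzero solution with $x$ bounded in forward time. This gives the following fact.

**(F1)** *If a drive trajectory has $|x(t)|\le1$ for all $t\ge t_0$, then $f\le f_c$ and $X=X_p$.*

For $f\le f_c$ we write $X_*=X_p$. This orbit continues past $f_c$.

**(F2)** *For small $\delta=f/f_c-1>0$ there is a drive trajectory $X_*=X_p+O(\delta^{3/2})$ with $X_*(t+H)=-X_*(t)$.*

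To prove this, let $\dot\Gamma=i\sigma\Gamma+\mu\operatorname{Re}\Gamma$ with $\Gamma(0)=1$. Then $\Gamma(-s)$ decays exponentially as $s\to\infty$. The function $X_p+Q$ solves Eq. (3) if

$$Q(t)=\kappa\int_0^\infty\Gamma(-s)\,d\big(x_p(t+s)+\operatorname{Re}Q(t+s)\big)\,ds.$$

Consider continuous $Q$ with $Q(t+H)=-Q(t)$ and $|Q|\le\delta$. The factor $d(\cdot)$ has modulus at most $2\delta$. It vanishes unless $|x_p|>1-\delta$, which holds for a time $O(\sqrt\delta)$ per period. The right-hand side is therefore $O(\delta^{3/2})$ and has Lipschitz constant $O(\sqrt\delta)$ in the supremum norm. It preserves the symmetry because $d$ is odd. The contraction principle proves (F2).

### 3. Regions $D_{\pm1}$

Let $X_o$ be the periodic solution of $\dot X=i\sigma X-\nu x+f\sin\omega t$. Its amplitude is proportional to $f$. Write $d(x)=x-\operatorname{sat}x$. Then $X-X_o$ obeys a stable linear equation with damping $\nu$ and an input bounded by $\kappa$. Likewise $W$ obeys one with damping $\nu+\epsilon$ and an input bounded by $2\kappa+|f-f'|$. This gives a uniform bound.

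**(F3)** *There is $R=R(a,b,\beta)$ such that, for $f\ge0$, $0\le\epsilon\le\mu$ and $|f-f'|\le1$, every solution eventually satisfies $|X-X_o|\le R$ and $|W|\le R$.*

## IV. Synchronization Dynamics at Arbitrary Forcing Amplitude

**Theorem 1.** *There is $\eta_1>0$, depending only on $a,b,\beta,\omega$, such that the following hold for all $f\ge0$.*

*(a) For every $\epsilon\ge\mu-\eta_1$, every drive trajectory, with the possible exception of $X_*$, is synchronizing. The convergence is exponential and $\lambda<0$. For $\epsilon>\mu$ there is no exception.*

*(b) If $f\le f_c$, then $\epsilon_c(f)=\mu$. For $\epsilon<\mu$, no response other than $X'=X_*$ converges to the drive $X_*$.*

*(c) If $f>f_c$, then $\epsilon_c(f)<\mu$.*

*(d) Put $S(A)=\frac12\big(A-\sqrt{A^2-4\beta}\big)$. For $\epsilon>\mu+2\sigma$, every drive trajectory has*

$$-S(\epsilon-\mu)\le\lambda\le-S(\epsilon+\nu).\tag{9}$$

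*In particular $\lambda=-\beta/\epsilon+O(\epsilon^{-2})$.*

The last sentence of (a) is the known passivity bound. We first establish one contraction estimate and one expansion estimate for the difference system.

**Lemma 1.** *Let $0\le\eta\le\mu$ and let $m(t)\in[0,1]$ be measurable. Suppose $[t,t+T]$ contains an interval of length $\ell>0$ on which $m\ge m_0>0$. Then*

$$|W(t+T)|\le e^{\eta T-\Delta}|W(t)|,\qquad \Delta=\kappa m_0e^{-2\mu\ell}\,\frac{\ell-|\sin\sigma\ell|/\sigma}{2(1+\kappa\ell)^2}>0.$$

*Proof.* Let $I=[t_1,t_1+\ell]$ be that interval and put $w_0(\tau)=\operatorname{Re}\big(e^{i\sigma(\tau-t_1)}W(t_1)\big)$. Since $|\eta-\kappa m|\le\kappa$, variation of constants gives $|w-w_0|\le\kappa\int_I|w|$ on $I$. By the Cauchy-Schwarz inequality, $\|w_0\|\le(1+\kappa\ell)\|w\|$ in $L^2(I)$. Direct integration gives

$$\|w_0\|^2\ge\tfrac12\big(\ell-|\sin\sigma\ell|/\sigma\big)|W(t_1)|^2.$$

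By Eq. (5), $E(\tau)=e^{-2\eta\tau}|W(\tau)|^2$ satisfies $\dot E\le-2\kappa mw^2e^{-2\eta\tau}$. So $E$ never increases, and $E(t_1+\ell)\le(1-2\Delta)E(t_1)\le e^{-2\Delta}E(t_1)$. ∎

**Lemma 2.** *For each $\eta\in(0,\mu]$ there is $r>0$ with the following property. If the drive satisfies $|x(t)|\le|\cos(\omega t+\phi)|+r$ for some $\phi$ and all $t$, then every nonzero solution of Eq. (4) eventually satisfies $|W|\ge re^{-2\kappa H}$.*

*Proof.* A nonzero solution cannot have $w=0$ on an interval. So for $m\equiv0$, Eq. (5) and compactness of the unit circle show that $|W|$ grows over a time $H$ by a factor bounded away from 1. The transition matrix depends continuously on $m\in L^1$. Hence there are $s_0>0$ and $\Lambda>1$ such that

$$\int_t^{t+H}m\le s_0\quad\Longrightarrow\quad|W(t+H)|\ge\Lambda|W(t)|.$$

Suppose $|W(t)|\le r$. By Eq. (6), $m$ vanishes on $[t,t+H]$ except where the cosine exceeds $1-r(1+e^{\mu H})$ in modulus. Choose $r$ so that this set has measure at most $s_0$.

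The sequence $|W(nH)|$ then grows by a factor of at least $\Lambda$ whenever it is at most $r$. By Eq. (6) no step multiplies it by less than $e^{-\kappa H}$. It therefore exceeds $r$ at some step and afterwards stays above $re^{-\kappa H}$. Equation (6) covers the intermediate times. ∎

### A. Complete Synchronization

*Proof of Theorem 1(a).* First let $\epsilon>\mu$. Write $\eta-\kappa m=-\tilde\kappa\tilde m$ with $\tilde\kappa=\kappa+|\eta|$. Then $|\eta|/\tilde\kappa\le\tilde m\le1$. Lemma 1, with $(0,\tilde\kappa,\tilde m)$ in place of $(\eta,\kappa,m)$, gives exponential decay for both the difference system and the variational equation.

Now let $\epsilon\le\mu$. Take $r$ from Lemma 2 for $\eta=\mu$, and put $r_1=\frac12re^{-2\kappa H}$. By (F2), choose $\bar f>f_c$ such that for all $f\le\bar f$ the orbit $X_*$ exists, satisfies the hypothesis of that lemma, and has $|X_*-X_p|\le r_1$. Applying the lemma to $X_*-X$ shows that, for $f\le\bar f$, every drive trajectory $X\neq X_*$ eventually satisfies

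$$|X-X_*|\ge2r_1,\qquad |X-X_p|\ge r_1.\tag{10}$$

Choose $F\ge\bar f$ so that $\operatorname{Re}X_o$ has amplitude at least $2(R+2)$ for $f\ge F$. Let $K$ be the set of triples $(f,\ t\bmod 2H,\ X)$ such that

$$0\le f\le F,\qquad |X-X_o(t)|\le R,\qquad\text{and either } f\ge\bar f\ \text{ or }\ |X-X_p(t)|\ge r_1 .$$

This set is compact. By (F3) and Eq. (10), every non-exceptional drive trajectory with $f\le F$ eventually remains in it.

By (F1), each trajectory starting in $K$ later reaches $|x|>1$. Continuous dependence and a finite cover of $K$ give $T,\ell,h>0$ such that each of them has $|x|\ge1+h$ on an interval of length $\ell$ within time $T$ of its start. For $f\ge F$, (F3) gives the same conclusion at all large times with $T=2H$, $\ell=2H/3$ and $h=1$. We enlarge $T$ and reduce $\ell$ and $h$ to cover both cases.

Eventually $|w|\le R$. On the intervals just found, $|x-sw|>1$ for $0\le s<h/R$. Thus $m\ge m_0=\min(1,h/R)$ there, wherever the response may be. The same bound holds for the variational equation.

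Take $\Delta$ from Lemma 1 and put $\eta_1=\min(\Delta/2T,\ \mu/2)$. For $0\le\eta\le\eta_1$, each sufficiently late interval of length $T$ multiplies $|W|$ by at most $e^{-\Delta/2}$. ∎

*Proof of Theorem 1(b).* For $f\le f_c$, the drive $X_p$ satisfies the hypothesis of Lemma 2 for every $r$. So no nonzero $W$ tends to zero when $\epsilon<\mu$. Together with (a), this gives $\epsilon_c=\mu$. ∎

*Proof of Theorem 1(c).* Fix $f>f_c$. By (F1), no drive trajectory remains in $|x|\le1$. The argument for (a) therefore applies to the whole compact set $\{(t\bmod2H,X):|X-X_o(t)|\le R\}$. It yields a positive margin, depending on $f$, with no exceptional trajectory. ∎

*Proof of Theorem 1(d).* In the variational equation, $z=\operatorname{Im}W$ satisfies

$$\ddot z+A(t)\dot z+\beta z=0,\qquad A_-=\epsilon-\mu\le A(t)\le\epsilon+\nu=A_+ .$$

The ratio $u=-\dot z/z$ obeys $\dot u=u^2-Au+\beta$. The right-hand side equals $(A_+-A)u\ge0$ at $u=S(A_+)$, and $(A_--A)u\le0$ at $u=S(A_-)$. So some solution $u$ remains in $[S(A_+),S(A_-)]$ for $t\ge0$.

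Two independent solutions of the second-order equation are

$$z_1=e^{-\int_0^tu},\qquad z_2=z_1\int_0^te^{-\int_0^\tau(A-2u)}\,d\tau .$$

Since $A-2u\ge\sqrt{A_-^2-4\beta}>0$, the functions $\dot z_1$, $z_2$ and $\dot z_2$ are all $O(z_1)$. Thus $\lambda$ is the exponent of $z_1$, and Eq. (9) follows. ∎

### B. Phase Synchronization

Let $0<|f-f'|\le1$ and $\epsilon\ge\mu-\eta_1$, with a non-exceptional drive. The lower bound on $m$ used only the drive and (F3). It therefore remains valid, and the homogeneous part of the difference system is still exponentially stable. Variation of constants gives

$$|W|\le C|f-f'|$$

at all large times, with $C$ independent of $f'$.

Define the two phases as continuous arguments of $X-Z$ and $X'-Z$, where $Z(t)$ is a center from which the drive eventually keeps a distance of at least $r_0$. For $f\le\bar f$, Eq. (10) shows that $Z=X_*$ and $r_0=2r_1$ will serve.

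If $C|f-f'|<r_0$, the ratio $(X'-Z)/(X-Z)$ eventually stays in the disk of radius $C|f-f'|/r_0$ about 1. The phase difference then stays within $\arcsin(C|f-f'|/r_0)$ of a fixed multiple of $2\pi$. Slightly mismatched circuits thus lock in phase without slips, even below the passivity bound.

## V. Synchronization Dynamics near the Critical Amplitude

Let $\delta=f/f_c-1$ and $\theta=\frac2\pi\sqrt{2\delta}$. To leading order, $\theta$ is the fraction of time that $X_*$ spends in the outer regions. With $u_+=\max(u,0)$, define

$$c(\rho)=\frac2\pi\int_{-1}^1\sqrt{1-v^2}\,\sqrt{(1+\rho v)_+}\;dv,\qquad c_*=\min_{\rho\ge0}c(\rho).\tag{11}$$

For $0\le v\le1$ we have $1+\rho v\ge v(1+\rho)$. Hence

$$c(\rho)\ge c_1\sqrt{1+\rho}\tag{12}$$

for some $c_1>0$, and the minimum exists.

**Theorem 2.** *The constant satisfies $0.87<c_*<0.88$. If $\sqrt\beta/\omega$ is irrational, then as $\delta\downarrow0$*

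$$\epsilon_c=\mu-c_*\kappa\theta+o(\sqrt\delta),\tag{13}$$

$$\epsilon_{\rm lin}=\mu-\kappa\theta+O(\delta^{3/4}).\tag{14}$$

*Moreover, let $\epsilon=\mu-\gamma\kappa\theta$ with fixed $\gamma\in(c_*,1)$ and $\delta$ small. Then every drive trajectory has $\lambda<0$, but a response can converge to the drive $X_*$ only if it starts within a distance $O(\delta)$ of it.*

*If $\sqrt\beta/\omega$ is rational but not an integer, Eq. (14) still holds, and all limit points of $(\mu-\epsilon_c)/\kappa\theta$ lie in $[1/24,\,1]$.*

Throughout the proof, $\eta=\gamma\kappa\theta$ with $0\le\gamma\le\gamma_0$ and $\gamma_0$ fixed. For small $\delta$ we have $\eta\le\eta_1$. By Theorem 1(a), only the drive $X_*$ needs to be examined.

Shift time so that $x_p=(1+\delta)\cos\omega t$. The difference system along $X_*$ is invariant under $(t,W)\mapsto(t+H,-W)$. An estimate of $|W|$ starting at $t=-H/2$ can therefore be repeated from any time $(n-\frac12)H$.

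### A. Energy Balance

Put $\alpha=\pi(1+\sigma/\omega)$ and $\phi_n=\phi+n\alpha$, and define

$$G(\rho,\phi)=2\cos^2\phi\int_0^1\sqrt{(1-s\rho\cos\phi)_+}\,ds,\qquad c_N(\rho,\phi)=\frac1N\sum_{n=0}^{N-1}G(\rho,\phi_n).$$

**Lemma 3.** *Fix $N$. Let $W(-H/2)=\rho\delta\,e^{i(\phi-\sigma H/2)}$ with $\rho>0$, and put $\zeta=(1+\rho)\delta$. As $\zeta\to0$, uniformly in $\rho$, $\phi$ and $\gamma$,*

$$\frac{|W(NH-H/2)|^2}{|W(-H/2)|^2}=1+NH\kappa\theta\,J,\qquad J=\gamma b_N-c_N(\rho,\phi)+O(\zeta^{1/4})\sqrt{1+\rho},\tag{15}$$

*where $|b_N-1|\le1/(NH\sigma)$.*

*Proof.* The implied constants may depend on $N$, $\gamma_0$ and the circuit. By Eq. (6), $|W|=O(\zeta)$ on this block of length $NH$. So $m$ vanishes except on intervals $|t-nH|=O(\sqrt\zeta)$, $0\le n<N$. Hence $\int|\eta-\kappa m|\,dt=O(\sqrt\zeta)$, and variation of constants gives

$$W(t)=\rho\delta\big[e^{i(\sigma t+\phi)}+O(\sqrt\zeta)\big].$$

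On the $n$th interval this gives $(-1)^nw=\rho\delta[\cos\phi_n+O(\sqrt\zeta)]$. With (F2),

$$(-1)^n(x_*-sw)=1+\delta(1-s\rho\cos\phi_n)-\tfrac12\omega^2(t-nH)^2+O(\zeta^{3/2}).$$

We use $|\sqrt{u_+}-\sqrt{v_+}|\le\sqrt{|u-v|}$ and $H\theta=2\sqrt{2\delta}/\omega$. For each $s\in[0,1]$, the times near $nH$ at which $|x_*-sw|>1$ then have total measure

$$H\theta\sqrt{(1-s\rho\cos\phi_n)_+}+O(\zeta^{3/4}).\tag{16}$$

Integrating over $s$ and summing over $n$ gives

$$2\int mw^2\,dt=(\rho\delta)^2\big[NH\theta\,c_N+O(\zeta^{3/4})\big].$$

Also,

$$2\int w^2\,dt=(\rho\delta)^2\big[NHb_N+O(\sqrt\zeta)\big],$$

where $b_N$ is the mean of $2\cos^2(\sigma t+\phi)$ over the block. Insert both expressions into the integral of Eq. (5), and use $\zeta^{3/4}=\zeta^{1/4}\sqrt\delta\sqrt{1+\rho}$. ∎

For $\rho>0$ the integral over $s$ can be evaluated:

$$G=\frac4{3\rho}\cos\phi\,\big[1-(1-\rho\cos\phi)_+^{3/2}\big].$$

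Integration by parts shows that its mean over $\phi$ equals the mean of $2\sin^2\phi\sqrt{(1-\rho\cos\phi)_+}$. The substitution $v=-\cos\phi$ identifies this mean with $c(\rho)$.

As a function of $\phi$ and $u=\rho/(1+\rho)$, the ratio $G/\sqrt{1+\rho}$ extends continuously to $0\le u\le1$. For irrational $\sigma/\omega$, Weyl's equidistribution theorem and uniform continuity give $(c_N-c)/\sqrt{1+\rho}\to0$, uniformly in $\rho$ and $\phi$.

By Eq. (12), every error in $J$ is then small relative to $c(\rho)$. Given $\chi>0$, we may choose first $N$ and then $\zeta_0>0$ so that

$$\gamma-(1+\chi)c(\rho)\le J\le\gamma-(1-\chi)c(\rho)\qquad\text{whenever }\zeta\le\zeta_0.\tag{17}$$

### B. Complete Synchronization

*Upper bound on $\epsilon_c$.* Let $\gamma_0<c_*$, and choose $\chi$ with $(1-\chi)c_*>\gamma_0$. Suppose $\delta\le\zeta_0/2$. By Eqs. (15) and (17), a block of length $NH$ that starts with $|W|\le\zeta_0/2$ multiplies $|W|^2$ by at most

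$$1-NH\kappa\theta\big[(1-\chi)c_*-\gamma_0\big]<1.$$

For the annulus $\zeta_0/2\le|W|\le R$, consider first the limiting case $\delta=\eta=0$. There $x_*=\cos\omega t$, and $|W|$ never increases.

Suppose $|W|$ were a nonzero constant for all $t\ge-H/2$. Equation (5) would give $mw=0$. Thus $d(\cos\omega t-w)=0$ and $w=|W|\cos(\sigma t+\phi)$. Setting $t=nH$ would force $\cos\phi_n\ge0$, and hence $\cos^2\phi_n\le\cos\phi_n$, for all $n\ge0$. This is impossible, because $\alpha\notin\pi\mathbb Z$ implies

$$\frac1N\sum_{n<N}\cos\phi_n\to0,\qquad\frac1N\sum_{n<N}\cos^2\phi_n\to\frac12,\tag{18}$$

uniformly in $\phi$.

So every initial value in the annulus loses norm in finite time. By monotonicity and a finite cover, there is one integer $N'$ such that a block of length $N'H$ reduces $|W|$ by a fixed factor less than 1 on the whole annulus. This persists for small $\delta$ and $\eta$, since the vector field

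$$i\sigma W+\eta w-\kappa\big[d(x_*)-d(x_*-w)\big]$$

is uniformly Lipschitz and converges uniformly on bounded sets of $W$.

By (F3), $|W|\le R$ eventually. Using at each stage the block that applies, we obtain $W\to0$ for every $\gamma\in[0,\gamma_0]$. Theorem 1(a) covers $\epsilon>\mu$. Hence $\epsilon_c\le\mu-\gamma_0\kappa\theta$ for small $\delta$.

*Lower bound on $\epsilon_c$.* Let $\gamma=\gamma_0>c_*$. Choose $0<\rho_1<\rho_2$ and $\chi>0$ such that $(1+\chi)c(\rho)<\gamma$ on $[\rho_1,\rho_2]$. Take $N$ as in Eq. (17), and put $L=\max(\rho_2,\ e^{\kappa NH}\rho_1)$. For small $\delta$, a block of length $NH$ preserves the inequality $\rho=|W|/\delta\ge\rho_1$:

- If $\rho_1\le\rho\le\rho_2$, then $J>0$ and $\rho$ increases.
- If $\rho_2\le\rho\le L$, then $\rho$ changes by a factor $1+O(\sqrt\delta)$ and stays above $\rho_1$.
- If $\rho\ge L$, then Eq. (6) keeps it at least $\rho_1$.

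No response with $|W(-H/2)|\ge\rho_1\delta$ can therefore synchronize. By Eq. (6), the same holds from any other starting time with $\rho_1$ replaced by $e^{\kappa H}\rho_1$. Hence $\epsilon_c\ge\mu-\gamma\kappa\theta$. The two bounds prove Eq. (13), and the second also proves the statement about initial distances.

*Rational non-integer ratios.* Irrationality was used only in Weyl's theorem, and Eq. (18) remains valid. Put $v=(-\cos\phi)_+$. The inequality $1+s\rho v\ge sv(1+\rho)$ gives

$$\tfrac43v^{5/2}\le\frac{G}{\sqrt{1+\rho}}\le2\cos^2\phi .$$

Since $v\ge\frac12(\cos^2\phi-\cos\phi)$, the mean of $v$ over the $\phi_n$ is at least $\frac14-o(1)$. Jensen's inequality and Eq. (18) now give, uniformly as $N\to\infty$,

$$\tfrac1{24}-o(1)\le\frac{c_N}{\sqrt{1+\rho}}\le1+o(1).$$

The first argument above then applies for $\gamma_0<1/24$. The second applies for $\gamma>1$, with $\rho_2$ chosen so that $\sqrt{1+\rho_2}<\gamma$.

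### C. Master Stability Function

Along $X_*$, the variational coefficient $m=\mathbf 1\{|x_*|>1\}$ has period $H$. The calculation of Eq. (16) with $w=0$ gives $\int_0^Hm=H\theta+O(\delta^{3/4})$.

For $0\le\gamma\le2$, the monodromy matrix differs by $O(\sqrt\delta)$ from a rotation through $\sigma H\notin\pi\mathbb Z$. Its eigenvalues are thus a complex conjugate pair. Their squared modulus equals the determinant, which is $\exp(\eta H-\kappa\int_0^Hm)$ by Liouville's formula. Therefore

$$\lambda=\tfrac12(\eta-\kappa\theta)+O(\delta^{3/4}).$$

With Theorem 1(a), this proves Eq. (14). It also shows that every drive trajectory has $\lambda<0$ for fixed $\gamma<1$ and small $\delta$.

### D. The Constant $c_*$

For $0\le k\le1$, the binomial series gives $c(k)=1-k^2/32-\cdots$. Only even powers occur, and all the nonconstant coefficients are negative. Direct integration gives $c(1)=32\sqrt2/(15\pi)>0.96$. Hence

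$$1-0.04k^2\le c(k)\le1-k^2/32\qquad(0\le k\le1).\tag{19}$$

For $\rho=1/\xi\ge1$, the substitution $v=\frac12[(1-\xi)+(1+\xi)u]$ in Eq. (11) gives

$$c(1/\xi)=B(\xi)\,c(k),\qquad B(\xi)=(1+\xi)^2\sqrt{\frac{3-\xi}{32\xi}},\qquad k=\frac{1+\xi}{3-\xi}.$$

The function $B$ decreases up to $\xi_0=(9-\sqrt{33})/8$ and increases on $[\xi_0,1]$, with $0.883<B(\xi_0)<0.884$. This gives the following bounds:

- On $(0,\,0.5]$, $B>0.883$ and $k^2\le0.36$.
- On $[0.5,\,0.65]$, $B>0.889$ and $k^2<0.5$.
- On $[0.65,\,1]$, $B>0.915$ and $k^2\le1$.

In each range Eq. (19) yields $c>0.87$, and for $\rho\le1$ it yields $c\ge0.96$. At $\xi_0$ we have $k>\frac12$, so $c<0.884\,(1-1/128)<0.88$. This completes the proof of Theorem 2. ∎

The inequality $c_*<c(0)=1$ explains why the two thresholds differ. An error comparable to the drive's excursion past the breakpoint is damped less effectively than an infinitesimal error.

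## VI. Synchronization Dynamics of the Two Circuits

Table I applies Theorem 1 to the normalized parameters of [6]. For the second circuit, $\omega$ is calculated from the component values given there.

**Table I.** Global thresholds and strong-coupling exponents.

| | Variant of MLC circuit | Simplified nonlinear element |
|---|---|---|
| $\mu,\ \nu$ | 0.121, 0.3953 | 0.148, 6.125 |
| $\beta,\ \omega$ | 0.05, 0.105 | 0.2592, 0.2838 |
| $f_c$, from Eq. (8) | 0.3904 | 0.647 |
| First chaotic state | $\epsilon_c(0.39)=0.121$ | $\epsilon_c(0.695)<0.148$ |
| Second chaotic state | $\epsilon_c(0.411)<0.121$ | $\epsilon_c(0.855)<0.148$ |
| MSF at $\epsilon=30$, from Eq. (9) | $-0.00168<\lambda<-0.00164$ | $-0.0087<\lambda<-0.0071$ |

The amplitude 0.39 is close to $f_c$, so the equality in the table refers to the normalized parameters exactly as printed. In all four states, every chaotic drive trajectory is synchronizing for all $\epsilon\ge\mu-\eta_1$.

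Reference [6] reports a negative MSF in the windows $0.003<\epsilon<28.5$ and $0.0512\le\epsilon\le26.8719$. By Theorem 1(a), neither window has an upper end: synchronization is global and exponential for every $\epsilon>\mu$. The lower ends concern infinitesimal errors along a computed attractor, and our results neither confirm nor contradict them.

## VII. Conclusion

The passivity bound is the global synchronization threshold of these circuits exactly when $f\le f_c$. Apart from one periodic drive trajectory, it can be lowered by a margin that is uniform in the forcing amplitude. Just above $f_c$, for irrational frequency ratios, the threshold is

$$\epsilon_c=-(1+a)-\big(c_*+o(1)\big)\frac{2\sqrt2}{\pi}(b-a)\sqrt{f/f_c-1},\qquad 0.87<c_*<0.88,$$

which lies strictly above the threshold given by linear stability.

The margin $\eta_1$ rests on a compactness argument and has not been evaluated. Theorem 2 is asymptotic, is governed by an unstable periodic drive, and excludes integer values of $\sqrt\beta/\omega$. The exact threshold for drives restricted to a given chaotic attractor is not determined here.
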